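# Depinning beyond smoothness: exponents for finite-state, chaotic, and independent media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine depinning asymptotics for the lattice Nagumo equation in media that admit no smooth reduction to a front position. For every finite-state Gibbs medium that satisfies an explicit bound on its contrast, the speed is comparable to a power of the excess force times a power of its logarithm. The exponent is given by pressure equations on finite graphs. The coupling strength is arbitrary, and no genericity is assumed. For hyperbolic maps with an observable that is maximal at a fixed point, the known dimension law holds once Lyapunov exponents are capped by the decay rates of the front. Independent media with no atom at the extreme value depin discontinuously.

> A front feels distant lattice sites through its exponential tails. To come within δ of pinning it, a medium must imitate the best possible obstacle on about |log δ| sites. We identify these obstacles and compute the probability of imitating them. The resulting law contains the dimension law of smooth media and corrects the laws proposed for random media.

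## I. Introduction

A bistable front in an inhomogeneous medium stays pinned until the driving force $\mu$ exceeds a threshold $\mu_c$. Just beyond the threshold, its average speed $\bar s$ reflects how often it meets places that almost pin it. Periodic media give the familiar square-root law [3,4]; see [5] for recent exact reductions in that setting.

Scheel and Tikhomirov [2] expressed the exponent in ergodic media through a local dimension $\kappa$ of the ergodic measure. They assumed that the front position obeys an equation that is $C^2$ in the medium, and verified this for weak inhomogeneities with small Lyapunov exponents. Ankney, Avery, Khain, and Scheel [1] postulated such a reduction on lattices and derived $\bar s\sim(\mu-\mu_c)^{(1-\kappa)/2}$ for $\kappa<1$. They observed that smoothness fails for large Lyapunov exponents, and proposed heuristic laws for random media, including the exponent $1/2$ for Markov chains. Here we prove depinning laws in these regimes, where, to our knowledge, the exponent was not known.

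We study the equation of [1], with the sign of $\mu$ reversed:
$$
u_j'=F_j(u):=d(\Delta u)_j+f(u_j,a_j-\mu),\qquad f(u,b)=u(1-u)(u-b).\tag{1}
$$
Here $(\Delta u)_j=u_{j+1}-2u_j+u_{j-1}$ and $d>0$. The medium $a$ has a law $\nu$ that is ergodic under the shift $S$ and has compact support $\Omega$. The extreme values of $a_0$ on $\Omega$ are $\underline a$ and $\overline a$.

A *front* is a sequence in $[0,1]$ with limits $1$ at $-\infty$ and $0$ at $+\infty$. It is a *barrier* if $F\le0$, and *pinned* if $F=0$. Set
$$
\mu_c=\sup\{\mu:\text{ some }a\in\Omega\text{ has a barrier}\},\qquad \delta=\mu-\mu_c .
$$
Let $\alpha=\alpha(d)\in(0,\frac12]$ be the propagation threshold of the homogeneous lattice [6,7], that is, the infimum of the constants $b\equiv a_j-\mu$ that admit a barrier. Throughout we assume
$$
\overline a-\underline a<\alpha/2.\tag{H}
$$
The cat map threshold reported in [1] corresponds to $\alpha(0.1)\approx0.455$, so (H) leaves room for the contrast $0.2$ used there.

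For a solution starting from a front, let $X(t)=\max\{j:u_j(t)\ge\frac12\}$. We show that, almost surely, $X$ is bounded above for $\delta<0$, while $X(t)/t$ has a deterministic limit $\bar s>0$ for small $\delta>0$.

A *critical pair* $(a^*,v)$ consists of $a^*\in\Omega$ and a front $v$ pinned at $\mu_c$. It is a *fold of order* $2k$ if the branch of pinned fronts through $v$ satisfies $\mu_c-\mu\asymp(u_0-v_0)^{2k}$. The symbol $\asymp$ denotes two-sided bounds with positive constants. The nondegenerate case assumed in [1] is $k=1$. Our laws take the form
$$
\bar s\asymp\begin{cases}\delta^{\beta}|\log\delta|^{-\ell},&\beta>0,\\ |\log\delta|^{-\ell-1},&\beta=0,\\ 1,&\beta<0,\end{cases}\qquad\quad \beta=1-\frac1{2k}-\frac{\kappa_-+\kappa_+}{2},\tag{2}
$$
as $\delta\downarrow0$.

Our first class consists of *finite-state media* $a_j=A(x_j)$. Here $(x_j)$ is a path in a finite strongly connected directed graph, distributed according to the Gibbs measure of a Hölder potential $\varphi$ of pressure zero. This includes Markov and hidden Markov chains, and functions constant on the cells of a Markov partition of the cat map. With $b_y=A(y)-\mu_c$, the equations
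$$
\frac1{r_x}=\max_{y:\,x\to y}\Big(2+\frac{b_y}d-r_y\Big),\qquad \frac1{\hat r_x}=\min_{y:\,y\to x}\Big(2+\frac{1-b_y}d-\hat r_y\Big)\tag{3}
$$
have unique solutions in $(0,1)$, by contraction.

**Theorem 1.** *Consider any finite-state medium satisfying (H).*

1. *Up to translation there are finitely many critical pairs. Each is a fold of finite order, and its medium is eventually periodic in both directions.*
2. *The law (2) holds with an integer $\ell\ge0$ and with $\beta$ maximized over the paths that generate critical pairs. The numbers $\kappa_\pm$ are given by (18) below.*
3. *Both $\kappa_\pm$ are positive unless $\Omega$ is a single periodic orbit. Thus, when the folds are nondegenerate, the square-root law holds only for periodic media.*
4. *If each optimum in (3) is attained at only one $y$, then $\ell=0$ and $\kappa_\pm=h_\pm/\lambda_\pm$. Here $\lambda_\pm$ are the decay rates of $v$ at $\pm\infty$, and $h_\pm$ are the means of $-\varphi$ over the cycles in which the path ends.*

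The second result concerns media for which $\Omega$ contains the constant sequence $\overline a$. Let $2k$ be the largest order of a fold of the homogeneous lattice, and define $\lambda_\pm>0$ by
$$
2\cosh\lambda_+=2+\alpha/d,\qquad 2\cosh\lambda_-=2+(1-\alpha)/d .
$$

**Theorem 2.** *Assume (H). In both cases below, $\mu_c=\overline a-\alpha$.*

*(a) Let $\mathcal M$ be a transitive, locally maximal hyperbolic set of a $C^2$ surface diffeomorphism $\psi$, with the Gibbs measure of a Hölder potential $\varphi$ of pressure zero. Let $a_j=A(\psi^jm)$, where $A$ is continuous and maximal at a fixed point $m_*$ whose multipliers have moduli $e^{\chi_+}>1>e^{-\chi_-}$. Suppose that, for some $n_0\ge0$ and $q>0$,*
$$
\sum_{j=0}^{n_0}\big(A(m_*)-A(\psi^jm)\big)\asymp\operatorname{dist}(m,m_*)^q\quad\text{on }\mathcal M .
$$
*Then (2) holds with*
$$
\kappa_\pm=\frac{h}{\min(\lambda_\pm,\;q\chi_\pm/2)},\qquad h=-\varphi(m_*),\tag{4}
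$$
*and $\ell=-\frac12\sum_\pm\iota_\pm\kappa_\pm$. Here $\iota_\pm=1$ if $2\lambda_\pm=q\chi_\pm$, and $\iota_\pm=0$ otherwise.*

*(b) Let the $a_j$ be independent, $p=\nu(a_0=\overline a)$, and $\kappa_\pm=|\log p|/\lambda_\pm$. Then $\log\bar s/\log\delta\to\max(\beta,0)$. Moreover $\bar s\asymp1$ if $\beta<0$, in particular if $p=0$.*

Sections II and III reduce the speed to a static integral. Section IV, the main part of the paper, evaluates it for finite-state media. Section V proves Theorem 2.

## II. Front dynamics on a medium

Equation (1) has a comparison principle, and $F$ increases with $\mu$ on $[0,1]^{\mathbb Z}$. Comparison with constant media gives $\underline a-\mu_c\le\alpha\le\overline a-\mu_c$. By (H), there are $\vartheta,\delta_0>0$ such that
$$
b/2<\vartheta<b<1\quad\text{for all }b\in B:=[\underline a-\mu_c-\delta_0,\ \overline a-\mu_c+\delta_0].\tag{5}
$$
Fix small $\gamma,\eta_0>0$ such that, for $b\in B$, we have $f\le-\gamma u$ on $[0,\vartheta]$ and $f_u\le-\gamma$ within $2\eta_0$ of $0$ and $1$. Define $\rho\in(0,1)$ by $d(\rho+\rho^{-1}-2)=\gamma$. Then $\vartheta\rho^{i-j}$ is a supersolution on $i>j$.

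**Lemma 1.** *Let $0\le\delta\le\delta_0$, and suppose that no medium in $\Omega$ has a barrier, as is the case for $\delta>0$. Then each $a\in\Omega$ carries an entire solution with $0\le u\le1$ and $u'\ge0$, and times $t_j$ with $u_j(t_j)=\vartheta$, such that*
$$
c\le t_{j+1}-t_j\le C_\delta,\qquad |u_i(t)-\mathbf 1_{i\le j}|\le Ce^{-c|i-j|}\quad(t_j\le t\le t_{j+1}).\tag{6}
$$
*The constants do not depend on $a$, and $c,C$ do not depend on $\delta$.*

*Proof.* Solve (1) on $j>n$ with $u_n\equiv1$ and zero initial data. The solution increases in time. As long as $u_j\le\vartheta$, comparison gives $u_i\le\vartheta\rho^{i-j}$ for $i>j$. If this lasted forever, the limit, extended by $1$, would be a barrier. So all $t_j$ are finite. Since $u'$ is bounded, $t_{j+1}-t_j\ge c$.

We claim that for each $\eta>0$ there is a $K$, independent of $a,\delta,n$, with
$$
u_j(t_{j+K})\ge1-\eta\qquad(j\ge n+K).\tag{7}
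$$
Otherwise take counterexamples with $K\to\infty$, shift to $j=0$, and pass to coordinatewise limits $z^i$ of $u(t_i)$. These satisfy $F(z^i)\ge0$, tend to $0$ at $+\infty$, and increase to some $z\ge\vartheta$ with $z_0\le1-\eta$. The solution starting at $z^i$ stays between $z^i$ and $z^{i+1}$ for time $c$. Hence $F(z)=0$.

The nonzero sequences $y^i=z-z^i\ge0$ satisfy $d\Delta y^i+c^iy^i\le0$, with bounded coefficients $c^i\to f_u(z)$. Thus $y^i_{j\pm1}\le Cy^i_j$. A subsequence of $y^i/y^i_0$ converges to some $y>0$ with $\mathcal Ly\le0$, where $\mathcal L=d\Delta+f_u(z)$. For finitely supported $\chi$ and any $w$,
$$
\langle\mathcal L(w\chi),w\chi\rangle=\sum\chi_j^2w_j(\mathcal Lw)_j-d\sum w_jw_{j+1}(\chi_{j+1}-\chi_j)^2 .
$$
The choice $w=y$ shows that $\mathcal L\le0$. For $w=1-z$, however, direct calculation gives $\mathcal Lw=w^2(2z-b)\ge cw^2$, by (5). With $\chi_j=(1-|j|/R)_+$, the form is then at least $c\eta^3-2d/R$, which is positive for large $R$. This proves (7).

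At fixed $\delta$, the gaps $t_{j+1}-t_j$ stay bounded as $j-n\to\infty$. Otherwise a limit of shifted solutions would increase to an equilibrium, which is a pinned front by (7).

Now set $t_0=0$ and let $n\to-\infty$ along a subsequence. It remains to bound the left tail. Take $K$ from (7) for $\eta_0$. For $i\le l$ and $t\ge t_{l+K}$, the sequence $w=1-u$ satisfies $w\le\eta_0$ and $w'\le d\Delta w-\gamma w$. Therefore
$$
w_i(t)\le\eta_0\big(e^{-\gamma(t-t_{l+K})}+\rho^{\,l-i}\big).
$$
Choosing $l=\lfloor(i+j)/2\rfloor$ gives (6). ∎

Call solutions with these properties *moving fronts*. At fixed $\delta$ and with $t_0=0$, they form a compact family. The strong maximum principle therefore gives $u_i'\ge c_\delta$ whenever $u_i\in[\eta_0,1-\eta_0]$. As in Fife and McLeod [8], it follows that
$$
u\big(t+\tau\pm C_\delta'(1-e^{-\gamma t})\big)\pm\eta_0e^{-\gamma t}
$$
are super- and subsolutions for large $C'_\delta$. With suitable shifts $\tau$, they enclose any solution that starts from a front. Hence $X(t_j)-j$ is bounded for $j\ge0$, and the times $t_n$, $n\ge0$, of two moving fronts in the same medium differ by a uniformly bounded amount.

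The largest value $T_n(a)$ of $t_n$ among moving fronts is upper semicontinuous, and $T_{n+l}(a)\le T_n(a)+T_l(S^na)$. Kingman's theorem, used similarly in [9], shows that $t_n/n$ converges almost surely to a constant $1/\bar s$. Thus $X(t)/t\to\bar s$.

## III. Ergodicity and passage times

We now justify, up to constants, the harmonic average on which [1,2] rely.

**Lemma 2.** *Barriers exist at $\mu_c$. Each such barrier $v$ is pinned, and the top of the spectrum of $\mathcal L=d\Delta+f_u(v)$ on $\ell^2$ is zero.*

*Proof.* If there were no barrier, Lemma 1 would apply at $\delta=0$. For small $\eta$, the function $u(t/2)-\eta$ would then be a subsolution for $\mu$ slightly below $\mu_c$, uniformly in $a$. This follows from $f_u\le-\gamma$ in the tails and $u'\ge c$ elsewhere. The subsolution starts below any barrier and tends to $1-\eta$, contradicting the definition of $\mu_c$.

Let $v$ be a barrier at $\mu_c$. Outside a finite set $W$ we have $f_u(v)\le-\gamma$. So the top $\lambda_0$ of the spectrum, if nonnegative, is a simple eigenvalue with an eigenvector $\phi>0$. For large $K$, define $y$ as follows.

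- If $\lambda_0>0$, put $y=1-K\phi$.
- If $\lambda_0<0$, put $y=1+K(-\mathcal L)^{-1}\mathbf 1_W$.

In both cases $\mathcal Ly\le-\gamma$. If $\lambda_0=0$, the Dirichlet restriction $\mathcal L_D$ to $j\ne0$ is strictly negative. Set $\omega=1+K(-\mathcal L_D)^{-1}\mathbf 1_W$ off the origin and $\omega_0=0$. Then
$$
1\le\omega_j\le C\ \text{ and }\ (\mathcal L\omega)_j\le-\gamma\quad(j\neq0),\qquad \omega_j\to1\quad(|j|\to\infty).\tag{8}
$$
If in this case $v$ is not pinned, translate so that $F_0(v)<0$, and let $y$ be a small positive multiple of $\omega$.

In all three cases $\sup(F(v)+\mathcal Ly)<0$. For small $\varepsilon$, the sequence $z=v+\varepsilon y$ is positive, exceeds $1$ far to the left, and has $\sup F(z)<0$. This inequality persists for slightly larger $\mu$. Truncating $z$ by $1$, and far to the right by $\vartheta\rho^{i-j}$, gives a barrier above $\mu_c$, a contradiction. ∎

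**Charts.** Fix a critical pair $(a^*,v)$. Since $\omega_j\to1$, the inequality
$$
d\Delta\omega+f_u(u,a-\mu)\,\omega\le-\gamma/2\qquad(j\ne0)\tag{9}
$$
holds for $\|u-v\|_\infty\le2\varepsilon_0$, small $|\delta|$, and $a$ near $a^*$ in the *product* topology. The corresponding Dirichlet operators $-d\Delta-f_u$, and their averages, therefore have positive, uniformly bounded inverses on $\ell^\infty$ and, by symmetry, on $\ell^1$.

The residual $F(v)=v(1-v)(a^*-a+\delta)$ is small in $\ell^1$. The implicit function theorem thus gives a neighborhood $\mathcal N\subset\Omega$ of $a^*$, a compact interval $J\subset(0,1)$ centered at $v_0$, and a unique $U=U(\xi,a,\mu)$ with
$$
\|U-v\|_1<\varepsilon_0,\qquad U_0=\xi\in J,\qquad F_j(U)=0\quad(j\ne0).
$$
It is analytic in $(\xi,\mu)$ and continuous in $a$, and $0<U<1$ by the maximum principle. We call this a *chart*; $\mathcal N$ and $J$ may be shrunk at will.

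Put $G=F_0(U)$ and $g(\xi,a)=G(\xi,a,\mu_c)$. Lemma 2 gives $g\ge0$. Also $\partial_\xi U\ge0$, and summation by parts gives $\partial_\mu G=\sum U_j(1-U_j)\partial_\xi U_j\asymp1$. Hence
$$
G\asymp\delta+g\qquad(\delta>0).
$$
The order of the fold is the order of vanishing of $g(\cdot,a^*)$ at $v_0$.

By (9), $\min(1,U+\eta\omega)$ is a supersolution off the origin for small $\eta>0$. For small $\delta<0$, $\xi=v_0$, and $a$ close to $a^*$, we have $G<0$, so it is a supersolution everywhere. Such media almost surely recur arbitrarily far to the right. By monotonicity in $\mu$, $X$ is therefore bounded above for every $\delta<0$.

**Lemma 3.** *The set $\mathcal K$ of critical pairs with $v_0\ge\vartheta\ge v_1$ is compact, with the $\ell^1$ distance on fronts. Attach a chart to each of its elements. Then, summing over a suitable finite subfamily,*
$$
\frac1{\bar s}\asymp\sum_{\rm charts}\int_{\mathcal N}\int_J\frac{d\xi\,d\nu(a)}{\delta+g(\xi,a)}.\tag{10}
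$$

*Proof.* Let $I(a)=\mathbf 1_{\mathcal N}(a)\int_Jd\xi/G$. Consider a moving front with $a\in\mathcal N$ and $\xi=u_0(t)\in J$. The supersolution $\min(1,U(\xi)+\eta\omega)$ dominates $u$ in the distant past, and at the origin up to time $t$. Letting $\eta\to0$ gives $u(t)\le U(\xi)$, so $u_0'\le G(u_0)$. By (6), $u_0$ crosses $J$ between $t_{-K}$ and $t_K$ for a fixed $K$. Thus
$$
t_K-t_{-K}\ge I(a).\tag{11}
$$

Now take $a=a^*$, $\xi=v_0$, and $\delta\to0$. Any limit of $u(t)$ is a subsolution below $v$ that touches $v$ at the origin, so it equals $v$. Critical fronts therefore inherit the uniform tails (6), and $\mathcal K$ is compact.

Cover $\mathcal K$ by finitely many sets $\mathcal O$, each defined by $a\in\mathcal N$, $\|u-v\|_1<\varepsilon_0$, and $u_0$ in the open middle half of $J$. The position $\zeta=\sum(u_j-\mathbf 1_{j\le0})$ has $\zeta'=\|F(u)\|_1$ and increases by at most $C$ on $[t_0,t_1]$. By compactness there is a small $c>0$ such that, for small $\delta$, we have $\zeta'\ge c$ on this interval unless $(a,u(t))$ lies in some $\mathcal O$.

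Consider a time with $\zeta'<c$, and let $\xi=u_0(t)$. The inverse bound gives $\|U(\xi)-u\|_1\le C\zeta'$. With $Z(\xi)=\sum(U_j-\mathbf 1_{j\le0})$, we obtain
$$
G(\xi)\le C\zeta',\qquad |Z(\xi)-\zeta|\le C\zeta',\qquad 1\le Z'\le C .
$$
Hence $\zeta\in Z(J)$ and $G(Z^{-1}\zeta)\le C\zeta'$. Changing variables from $t$ to $Z^{-1}\zeta$, we get
$$
t_1-t_0\le C+C\sum_{\rm charts}I(a).\tag{12}
$$
Apply (11) and (12) to all shifts of $a$ and use Birkhoff's theorem. The additive constant is absorbed, because the integrals in (10) are bounded below. ∎

We evaluate (10) through the identity
$$
\iint\frac{d\xi\,d\nu}{\delta+g}=\int_0^\infty\frac{(d\xi\otimes\nu)\{g\le\varepsilon\}}{(\delta+\varepsilon)^2}\,d\varepsilon .\tag{13}
$$
A numerator comparable to $\varepsilon^{1-\beta}|\log\varepsilon|^\ell$ for small $\varepsilon$ gives the law (2), provided $\ell>-1$ when $\beta=0$.

## IV. Finite-State Media

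We now work at $\mu_c$ and also write $\nu$ for the measure on paths. We use the following facts from [10]. The measure $\nu$ is the unique equilibrium state of $\varphi$ and has full support. The measure $\nu[w]$ of a cylinder is comparable to the exponential of the Birkhoff sum of $\varphi$ along $w$. In particular, $\nu[ww']\asymp\nu[w]\nu[w']$ for admissible concatenations.

We also need an elementary comparison of decay rates. Suppose $s_n,\tilde s_n\in[c,\rho]$ satisfy $1/s_{n-1}=2+q_n-s_n$ and $1/\tilde s_{n-1}=2+\tilde q_n-\tilde s_n$ for $1\le n\le n_*$. Then $|s_{n-1}-\tilde s_{n-1}|\le\rho^2(|q_n-\tilde q_n|+|s_n-\tilde s_n|)$. Summing gives
$$
\sum_{n\le n_*}|q_n-\tilde q_n|\le C\quad\Longrightarrow\quad\prod_{i<n}s_i\asymp\prod_{i<n}\tilde s_i\quad(n\le n_*).\tag{14}
$$

### Optimal tails

Equilibria solve $u_{j-1}+u_{j+1}=P_{b_j}(u_j)$, where $P_b(z)=2z-f(z,b)/d$. Consider functions $R$ on $[0,\eta]$, $\eta\le\eta_0$, with $R(0)=0$ and slopes in $[0,\rho]$. Since $P_b'\ge\rho+\rho^{-1}$, the map
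$$
\mathcal T_bR=(P_b-R)^{-1}
$$
preserves this class, preserves order, and contracts the supremum norm by $\rho$. A sequence $(b_j)_{j\ge1}$ therefore has a *tail map* $\lim_n\mathcal T_{b_1}\cdots\mathcal T_{b_n}R$. It sends $u_0$ to the value $u_1$ of the small decaying solution. It is analytic near $0$, by the implicit function theorem. We write $\mathcal T_y$ for $\mathcal T_{b_y}$.

The strongest obstacle minimizes the tail map. To find one minimizer for all small amplitudes, we adapt Blackwell's argument from dynamic programming [11]. A *policy* $\pi$ selects one successor of each vertex. Let $V^\pi_x$ be the tail map of the path that it generates from $x_0=x$. The functions $\mathcal T_yV^\pi_y$ are analytic and finite in number. For small $\eta$, any two of them are thus identical or strictly ordered on $(0,\eta]$.

If $\mathcal T_yV_y^\pi<V_x^\pi$ for an edge $x\to y$, redirect $\pi$ at $x$ to $y$. By monotonicity and contraction, this lowers $V_x^\pi$ and raises none of the other tail maps. After finitely many steps we reach a policy whose tail maps $V_x$ satisfy
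$$
0\le(\mathcal T_yV_y-V_x)(u)\asymp u^{\operatorname{ord}(x,y)}\quad\text{on }[0,\eta],\ \text{for every edge }x\to y .
$$
Here $\operatorname{ord}(x,y)\in\{1,2,\dots,\infty\}$, with $u^\infty=0$. Policy edges have infinite order. The slopes $r_x=V_x'(0)$ solve (3), and the maximizing edges in (3) are those of order at least $2$.

Define the *length* of $x_0,\dots,x_n$ by $\Lambda_n=-\sum_{i<n}\log r_{x_i}$, and the *defect* of an infinite path by
$$
\mathcal D_+=\sup\big\{e^{-(1+\operatorname{ord}(x_n,x_{n+1}))\Lambda_n}:\ n\ge0,\ \operatorname{ord}(x_n,x_{n+1})<\infty\big\},\qquad\sup\emptyset=0 .
$$

**Lemma 4.** *The tail map $R$ of a path satisfies $R(u)-V_{x_0}(u)\asymp\mathcal D_+$, uniformly over paths and over $u$ in compact subsets of $(0,\eta/2]$.*

*Proof.* Let $u_n$ be the decaying solution with $u_0=u$, and put $D_n=u_{n+1}-V_{x_n}(u_n)$. Iterating $\mathcal T_yV_y\ge V_x$ shows $D_n\ge0$. With $y=x_{n+1}$, the equation at site $n+1$ reads $u_{n+1}=(\mathcal T_yV_y)(u_n+D_{n+1})$. Hence
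$$
D_n=(\mathcal T_yV_y-V_{x_n})(u_n)+\tau_nD_{n+1},\tag{15}
$$
where $\tau_n\in[c,\rho]$ and $\tau_n=(\mathcal T_yV_y)'(0)+O(u_n)$.

Let $n_*\le\infty$ index the first edge of order $1$. For $n<n_*$ we have $\tau_n=r_{x_n}+O(\rho^n)$. We may also apply (14) to $u_{n+1}/u_n$ and $r_{x_n}$. So both $u_n$ and $\tau_0\cdots\tau_{n-1}$ are comparable to $e^{-\Lambda_n}$ for $n\le n_*$. If $n_*$ is finite, then $D_{n_*}\asymp u_{n_*}$. Iterating (15) gives
$$
D_0\asymp\sum_{n\le n_*}e^{-(1+\operatorname{ord}(x_n,x_{n+1}))\Lambda_n},
$$
where edges of infinite order are omitted. Only finitely many orders occur, and the terms of each order decay geometrically. The sum is therefore comparable to its largest term. Terms beyond $n_*$ are smaller than the term at $n_*$. ∎

For left tails, replace $u_j$ by $1-u_{-j}$ and $b$ by $1-b$, reverse the graph, and maximize instead of minimizing. The same proof gives a defect $\mathcal D_-$ and the second equation in (3).

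### Rigidity

Ties between edges could in principle persist to all orders, and folds could be flat. We control both by complex continuation. Part (b) below is Ushiki's argument against saddle connections [12].

**Lemma 5.** *(a) Two eventually periodic sequences $(b_j)_{j\ge1}$ in $B$ with the same tail map near $0$ coincide. (b) If $a\in\mathcal N$ is eventually periodic in both directions, then $g(\cdot,a)\not\equiv0$.*

*Proof.* Let $\mathcal W$ be the set of $(u_0,u_1)\in\mathbb C^2$ whose solution tends to $0$ as $j\to\infty$. Up to a polynomial automorphism, it is the stable manifold of a saddle of the period map. It is thus the image of an injective holomorphic immersion of $\mathbb C$ [13], and it extends the graph of the tail map.

Two such curves that share a germ coincide. Indeed, both lift injectively to the Riemann surface obtained by continuing that germ through germs of smooth curves. This surface is not compact, since it maps nontrivially to $\mathbb C^2$. It is not hyperbolic, since it contains $\mathbb C$. So its universal cover is $\mathbb C$. Injective entire functions are affine, and therefore both lifts are onto.

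Choose $R_0$ with $|P_b(z)|\ge3|z|$ for $|z|\ge R_0$. If $|u_{j+1}|>\max(|u_j|,R_0)$, the moduli at least double at every later step. Hence $|u_2|\le\max(|u_1|,R_0)$ on $\mathcal W$. By Liouville's theorem, $u_1$ is unbounded on $\mathcal W$, since otherwise $u_0$ would be bounded too.

In (a), the two sequences $b,\tilde b$ have the same curve $\mathcal W$. On it,
$$
|b_1-\tilde b_1|\,|u_1(1-u_1)|=d\,|u_2-\tilde u_2|\le2d\max(|u_1|,R_0).
$$
Thus $b_1=\tilde b_1$. The shifted sequences then have the same curve, and we conclude by induction.

In (b), suppose $g(\cdot,a)\equiv0$. The arc $\xi\mapsto(U_0,U_1)$ lies in $\mathcal W$ and in the analogous curve of solutions tending to $1$ at $-\infty$. The two curves coincide, so every point of $\mathcal W$ generates a bounded two-sided solution. Since $|P_{b_j}(u_j)|\le2\sup|u|$, each such solution is bounded by $R_0$. This contradicts the unboundedness of $u_1$. ∎

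It follows that *all paths from a given vertex that use only edges of infinite order generate the same medium*. If two did not, we could continue both by the optimal policy after their first difference. This would give distinct eventually periodic media with the same tail map $V_x$.

### Critical pairs

Fix a critical pair, take $\varepsilon_0<\eta/4$, and let $\mathcal N=\{a:a_j=a_j^*\text{ for }|j|\le N\}$ with $N$ large. This set corresponds to finitely many words $x_{-N}\dots x_N$. Fix one, and let $a^\circ$ be the medium obtained by continuing it with the optimal policies. We claim that, on its cylinder,
$$
g(\xi,a)\asymp g(\xi,a^\circ)+\mathcal D_+(x_N,x_{N+1},\dots)+\mathcal D_-(x_{-N},x_{-N-1},\dots).\tag{16}
$$

Let $y=U(\xi,a)-U(\xi,a^\circ)$, so that $g(\xi,a)-g(\xi,a^\circ)=d(y_1+y_{-1})$. For $1\le j\le N$ we have $d\Delta y+cy=0$, where $c$ is an average of $f_u$. Thus $y_j=y_1Y_j$ for $0\le j\le N+1$, where $Y$ is the solution with $Y_0=0$ and $Y_1=1$. Lemma 4 gives
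$$
y_1(Y_{N+1}-\tau Y_N)\asymp\mathcal D_+,
$$
where $\tau\in[0,\rho]$ is a slope of $V_{x_N}$.

By (9) and induction, the Wronskian $\omega_jY_{j+1}-\omega_{j+1}Y_j$ increases from $0$, so $Y_j/\omega_j$ is positive and increasing. Since $\omega_{N+1}/\omega_N>\rho$ for large $N$, we get $Y_{N+1}-\tau Y_N\asymp1$ at fixed $N$. Hence $y_1\asymp\mathcal D_+$. Likewise $y_{-1}\asymp\mathcal D_-$, which proves (16).

By (16) and rigidity, $g$ can vanish only at the finitely many media $a^\circ$. There it has finitely many zeros in $J$, each of finite order. Since $g\ge0$ and $\mathcal K$ is compact, this proves part 1 of Theorem 1.

### The probability of a small defect

Let $E_i$ be the subgraph of edges of order at least $i$. Fix $M\ge2$ larger than all finite orders, so that $E_M=E_\infty$. For a strongly connected component $\Gamma$ of $E_i$ that contains an edge, define $\sigma(\Gamma)\ge0$ by
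$$
\mathcal P_\Gamma\big(\varphi-\sigma\log r_{x_0}\big)=0,\tag{17}
$$
where $\mathcal P_\Gamma$ is the pressure on paths in $\Gamma$. For a Markov chain with transition probabilities $p_{xy}$, this says that the matrix $(p_{xy}r_x^{-\sigma})$, restricted to the edges of $\Gamma$, has spectral radius one.

Let $\sigma_i(y,y')$ be the least $\sigma(\Gamma)$ among such components met by $E_i$-paths from $y$ to $y'$, or $\infty$ if there are none. Set $w_M=2/M$ and $w_i=2/i-2/(i+1)$ for $2\le i<M$. These weights sum to one. Define
$$
\kappa_+(x)=\min_{y_1,\dots,y_{M-1}}\ \sum_{i=2}^Mw_i\,\sigma_i(y_i,y_{i-1}),\qquad y_M=x,\tag{18}
$$
and define $\kappa_-$ in the same way from the left tails.

**Lemma 6.** *For some integer $\ell_+\ge0$, we have $\nu(\mathcal D_+\le\varepsilon\mid x_0=x)\asymp\varepsilon^{\kappa_+(x)/2}|\log\varepsilon|^{\ell_+}$ as $\varepsilon\downarrow0$. The same holds for $\mathcal D_-$.*

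*Proof.* Fix a large $K$. Let $Z_i(y,y';L)$ be the sum of $\nu[w]$ over the $E_i$-paths $w$ from $y$ to $y'$ with length $\Lambda(w)\in[L,L+K]$.

First let $y,y'$ lie in one component $\Gamma$, and let $\nu_\Gamma$ be the Gibbs measure of the potential in (17). Then $\nu[w]\asymp e^{-\sigma(\Gamma)\Lambda(w)}\nu_\Gamma[w]$. The sum of the $\nu_\Gamma[w]$ is an expected number of visits to $y'$ during a length window of size $K$, so it is bounded above. It is also bounded below, because $y'$ can be reached from any history in boundedly many steps, with conditional probability bounded below. Hence $Z_i\asymp e^{-\sigma(\Gamma)L}$.

A general path follows one of finitely many itineraries through components $\Gamma_1,\dots,\Gamma_s$. Each itinerary contributes an amount comparable to
$$
\sum_{L_1+\dots+L_s=\lfloor L\rfloor}e^{-\sum_t\sigma(\Gamma_t)L_t}\asymp L^{n-1}e^{-L\min_t\sigma(\Gamma_t)},
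$$
where $n$ is the number of components attaining the minimum. So, for large $L$, $Z_i$ is comparable to $e^{-\sigma_i(y,y')L}$ times a nonnegative integer power of $L$.

The event $\mathcal D_+\le e^{-2L}$ says exactly that, for each $2\le i\le M$, the edge $(x_n,x_{n+1})$ lies in $E_i$ whenever $\Lambda_n<2L/i$. Its probability is comparable to
$$
\sum_{y_1,\dots,y_{M-1}}\ \prod_{i=2}^MZ_i(y_i,y_{i-1};w_iL).
$$
For the upper bound, cut the path when its length first reaches each value $2L/i$. For the lower bound, note that $E_M\subset\dots\subset E_2$. Every concatenation in the sum therefore belongs to the event, and each infinite path is counted boundedly many times. The dominant terms give the claim. ∎

*Proof of Theorem 1, parts 2–4.* Shrink each of the finitely many charts until $(v_0,a^*)$ is the only zero of $g$. Words with $a^\circ\ne a^*$ then contribute $O(1)$ to (10). The other words are exactly the central words of paths that generate $a^*$. On their cylinders,
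$$
g\asymp(\xi-v_0)^{2k}+\mathcal D_++\mathcal D_- .
$$
Lemma 6 and the product property of $\nu$ give
$$
(d\xi\otimes\nu)\{g\le\varepsilon\}\asymp\varepsilon^{\frac1{2k}+\frac{\kappa_-+\kappa_+}2}|\log\varepsilon|^{\ell_-+\ell_+},\qquad\kappa_\pm=\kappa_\pm(x_{\pm N}).
$$
Part 2 follows from (13), by taking the largest of finitely many contributions.

A proper subgraph has $\mathcal P_\Gamma(\varphi)<0$, because the equilibrium state is unique and fully supported. So $\kappa_+=0$ forces $E_\infty$ to be the whole graph. By rigidity, every path from a vertex then generates the same medium as a cycle through that vertex, and $\Omega$ is one periodic orbit. The same applies to $\kappa_-$, which proves part 3.

In part 4, $E_2$ consists of the policy edges, so we may take $M=2$. Each vertex leads to a single cycle, whence $\ell=0$. On that cycle, (17) gives $\sigma=h_+/\lambda_+$, where $\lambda_+$ is the mean of $-\log r_x$. This mean is the decay rate of $v$, since $v_{n+1}=V_{x_n}(v_n)$ for $n\ge N$. The left tail is treated in the same way. ∎

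### An example

In the chain studied in [1], state $\mathcal A$ repeats with probability $p\in(0,1)$, and state $\mathcal B$ is always followed by $\mathcal A$. A tie in (3) would force equal slopes at the two vertices, and then $b_{\mathcal A}=b_{\mathcal B}$. So part 4 applies whenever the two values differ.

If $\mathcal A$ carries the larger value, constant slopes solve (3). The optimal cycle is the loop at $\mathcal A$, and $h_\pm=|\log p|$. For $k=1$ this gives
$$
\beta=\frac12-\frac{|\log p|}2\Big(\frac1{\lambda_-}+\frac1{\lambda_+}\Big).
$$
Thus $p$ changes the exponent, whereas in the heuristic of [1] it changes only the prefactor. Since $\lambda_\pm<d^{-1/2}$, depinning is discontinuous whenever $\sqrt d\,|\log p|\ge1$, for any $k$.

If $\mathcal B$ carries the larger value, the optimal tails alternate, and $h_\pm=\frac12|\log(1-p)|$.

## V. Chaotic and Independent Media

Suppose that $\Omega$ contains the constant sequence $\overline a$, as it does in Theorem 2. Then $\mu_c=\overline a-\alpha$. A critical front in any medium is a barrier for the constant medium, so by Lemma 2 it is pinned there too. This forces $a^*\equiv\overline a$. Theorem 1 for a single vertex now shows that $\mathcal K$ is finite and that its folds have finite order.

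Put $e_j=\overline a-a_j\in[0,1]$. We claim that, in each chart,
$$
g(\xi,a)-g(\xi,\overline a)\asymp\mathcal D(a):=\sum_{j\ge0}e^{-2\lambda_+j}e_j+\sum_{j<0}e^{-2\lambda_-|j|}e_j .\tag{19}
$$
With $U=U(\xi,a)$, the difference $y=U-U(\xi,\overline a)$ solves $d\Delta y+cy=-eU(1-U)$ off the origin. Here $c$ is an average of $f_u(\cdot,\alpha)$. Let $\phi$ be the decaying solution of the homogeneous equation off the origin with $\phi_0=1$. Summation by parts gives
$$
g(\xi,a)-g(\xi,\overline a)=\sum_j\phi_jU_j(1-U_j)e_j .
$$
The coefficients $c_j$ converge exponentially to $-\alpha$ at $+\infty$ and to $\alpha-1$ at $-\infty$. Hence $\phi_j\asymp e^{-\lambda_\pm|j|}$, by (14).

Let $\Sigma$ be the first sum in (19), and suppose $\Sigma>0$. Choose the least $n\ge0$ with $\sum_{j>n}e^{-2\lambda_+j}\le\Sigma/2$. Then $e^{-2\lambda_+n}\asymp\Sigma$, and $\sum_{j=0}^ne_j\le e^{2\lambda_+n}\Sigma\le C$. By (14), $U_j\asymp e^{-\lambda_+j}$ for $0\le j\le n$, so these sites contribute an amount comparable to $\Sigma$. Later sites have $U_j\le Ce^{-\lambda_+n}$ and contribute $O(\Sigma)$. The left tail is treated in the same way, which proves (19).

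Consequently, the numerator in (13) lies between constant multiples of $\varepsilon^{1/(2k)}\nu(\mathcal D\le c\varepsilon)$ and $\varepsilon^{1/(2k)}\nu(\mathcal D\le C\varepsilon)$. The fold of largest order dominates.

*Proof of Theorem 2(a).* By the hypothesis on $A$, we may replace $e_j$ in (19) by $\operatorname{dist}(\psi^jm,m_*)^q$. A $C^2$ planar saddle is $C^1$-linearizable [14]. Take a small linearizing box, outside of which $\mathcal D\asymp1$. For $m$ in the box, let $n_\pm$ be the forward and backward exit times. Between these times,
$$
\operatorname{dist}(\psi^jm,m_*)\asymp e^{-\chi_+(n_+-j)}+e^{-\chi_-(n_-+j)} .
$$
Sites beyond the exits contribute $O(e^{-2\lambda_\pm n_\pm})$. Summing the geometric series gives
$$
\mathcal D\asymp\sum_\pm n_\pm^{\iota_\pm}\,e^{-\min(2\lambda_\pm,\,q\chi_\pm)\,n_\pm}.
$$
The Gibbs property on Bowen balls [10] gives $\nu(n_-\ge i,\ n_+\ge j)\asymp e^{-h(i+j)}$. Therefore
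$$
\nu(\mathcal D\le\varepsilon)\asymp\prod_\pm\big(\varepsilon|\log\varepsilon|^{-\iota_\pm}\big)^{\kappa_\pm/2}.
$$
Now apply (13). When $\beta=0$, we have $\ell\ge-\frac12(\kappa_-+\kappa_+)>-1$, as required. ∎

For $k=1$, $q=2$, and $\chi_\pm<\lambda_\pm$, the sum $\kappa_-+\kappa_+=h/\chi_-+h/\chi_+$ is the local dimension at $m_*$, in the form of Young's formula [15]. We then recover the law of [1]. Formula (4) continues that law through and beyond the resonances $\chi_\pm=\lambda_\pm$.

For the cat map $\psi(x,y)=(2x+y,x+y)$ with $A=\epsilon\cos2\pi x$, the hypothesis holds at the origin with $n_0=1$ and $q=2$. Lebesgue measure has $h=\chi_\pm$, so $\kappa_\pm\ge1$ and $\beta<0$. The jump observed numerically in [1] thus occurs for every $d>0$ and $0<\epsilon<\alpha(d)/4$.

*Proof of Theorem 2(b).* If $e_j=0$ for $-L/\lambda_-\le j\le L/\lambda_+$, then $\mathcal D\le Ce^{-2L}$. Conversely, for fixed $\eta>0$, the bound $\mathcal D\le e^{-2L}$ forces $e_j\le\eta$ on this interval, except within a bounded distance of its ends. Since $\nu(e_0\le\eta)\downarrow p$ as $\eta\downarrow0$, independence gives
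$$
\lim_{\varepsilon\to0}\frac{\log\nu(\mathcal D\le\varepsilon)}{\log\varepsilon}=\frac{\kappa_-+\kappa_+}2\in[0,\infty].
$$
Both conclusions follow from (13). ∎

## VI. Discussion

Depinning exponents weigh the probability of imitating an optimal obstacle for one more site against the precision gained by doing so. In smooth media the gain is set by a Lyapunov exponent, which produces the dimension in [1,2]. In rough media it is set by the decay of the front. The mechanism resembles the rare traps that give continuously varying exponents for random walks in random environments [16].

The heuristics for random media in [1] let a single site determine the passage time. Under (H), their square-root law for Bernoulli and Markov media is replaced by Theorem 1. Their power laws for continuous distributions are replaced by a jump, by Theorem 2(b). Those laws may still describe an intermediate range of $\delta$ when fronts are narrow.

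Several questions remain. We obtain two-sided bounds rather than prefactors, and we show that $k$ is finite without deciding when it equals one. Hypothesis (H) enters only through (5), which keeps the medium bistable and the front of bounded width; larger contrasts are not treated. Finally, general smooth observables on hyperbolic sets lead to an optimal control problem with infinitely many states, to which the finite argument of Section IV does not apply.
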